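\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Tp}{T_{poly}}
\newcommand{\Dp}{D_{poly}}

\newtheorem{defi}{Definition}
\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Equivariant Formality via the Poincar\'e Lemma.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dolgushev proved that a manifold with a $G$-invariant torsion free
connection has a $G$-equivariant formality quasi-isomorphism. We derive
this theorem from Kontsevich's theorem for $\bbR^n$ by a short argument
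which needs no Fedosov differential, no jets, and no homotopies between
$L_\infty$-morphisms. The quasi-isomorphism is read off from a single
fixed point equation for forms near the diagonal of $M\times M$. The
connection enters this equation only through its geodesics, so the
equivariance is immediate.\\[0.3cm]
MSC-class: 53D55; 16E45.
\end{abstract}

\section{Introduction}

Kontsevich's formality quasi-isomorphism \cite{K} is written in affine
coordinates, and the choices made in passing to a general manifold $M$
may destroy the symmetries of $M$. Dolgushev \cite[theorem 5]{D} showed
that this can be avoided for any group $G$ which preserves a torsion free
connection. In that case there is a $G$-equivariant quasi-isomorphism from
the differential graded Lie algebra (DGLA) $\Tp(M)$ of polyvector fields to
the DGLA $\Dp(M)$ of polydifferential operators.

This paper gives a simpler proof of that theorem, with no restriction on
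$M$ or $G$. We rely on the same two results as \cite{D}, namely
Kontsevich's quasi-isomorphism $U$ for $\bbR^n$ and the
Hochschild-Kostant-Rosenberg theorem. We describe the desired morphism $F$
by its value on a Maurer-Cartan element $\pi$ with nilpotent graded
coefficients. The whole construction is
\begin{equation}
\label{all}
\Phi=U(B+\pi)-B\,,\qquad
I=\id-h\,\Phi(I,\ldots,I)\,,\qquad
F(\pi)=p\,\Phi(I,\ldots,I)\,.
\end{equation}
These formulas live on pairs $(x,z)$ of nearby points of $M$. The morphism
$U$ acts in the variable $z$, in normal coordinates centered at $x$, and
the $1$-form $B$ records how these coordinates vary with $x$. The operator
$h$ is the homotopy of the ordinary Poincar\'e lemma, which moves $x$ to $z$
along a geodesic, and $p$ sets $x=z$, $dx=0$.

The proofs of global formality known to us follow a common plan. One builds
resolutions of $\Tp(M)$ and $\Dp(M)$ out of formal power series and connects
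them by a twisted version of $U$. Then, to get a morphism with values in
$\Dp(M)$, one inverts the second resolution up to homotopy. The resolutions
come from formal geometry in \cite[section 7]{K} and \cite{CV}, and from
Fedosov's method \cite{Fed} in \cite{D}. The latter approach is retained in
the later treatments \cite{D2}, \cite{EK}, \cite{KrS} and in the recent
paper \cite{LSX}.

We keep the twisting and change the other two steps. First, in place of the
Fedosov resolutions we use the de Rham complex in $x$. Its differential
does not have to be constructed, and $\Tp(M)$ and $\Dp(M)$ sit inside as
the elements independent of $x$. Thus the Poincar\'e lemma replaces
theorems 2, 3 and propositions 1, 2 of \cite{D}. Second, we never invert or
deform an $L_\infty$-morphism. The infinite sequence of corrections in
propositions 4, 5 of \cite{D} is replaced by the last two formulas in
(\ref{all}), which are checked by one computation.

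The closest earlier construction is that of Cattaneo, Felder and Tomassini
\cite{CFT}, \cite{CFT2}. It produces a star-product rather than a formality
morphism, and (\ref{all}) can be viewed as an extension of their method
to all Maurer-Cartan elements. The first formula in (\ref{all}) and the
reason why it is globally defined come from \cite{K}, \cite{CFT},
\cite{CFT2}, \cite{D}. The description of $B$ by the exponential map is
taken from \cite{EW}, \cite{CF}. The other two formulas are an instance of
homotopy transfer of $A_\infty$-structures \cite{Kad}, \cite{KS}, in the
curved form familiar from \cite{FOOO}. We verify them directly, by the
kind of Bianchi identity argument used in \cite{Fed}. Describing
$L_\infty$-morphisms by their action on Maurer-Cartan elements is also
standard \cite{K}, \cite{Man}, \cite{CL}. Our contribution is to observe
that these tools, applied with the geodesic homotopy $h$, give the entire
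equivariant morphism at once. We have not found this argument in the
literature.

Section 2 fixes notation and states the results we quote. In section 3 we
introduce forms near the diagonal. Formulas (\ref{all}) are justified in
section 4, and the equivariant theorem is deduced in section 5. The last
section treats two examples.

All manifolds are smooth and real, and $n=\dim M$. Polydifferential
operators have finite order. Repeated indices are summed over, and signs
obey the Koszul rule.

\section{Preliminaries.}

For a DGLA $\mh$ let $C(\mh)=\bigoplus_{k\ge1}S^k(\mh[1])$ be the cofree
conilpotent cocommutative coalgebra, with the differential $Q$ that encodes
the DGLA structure. An $L_\infty$-morphism from $\mh_1$ to $\mh_2$ is a map
of DG coalgebras $F:C(\mh_1)\to C(\mh_2)$. It is determined by its structure
maps $F_k:S^k(\mh_1[1])\to\mh_2[1]$, and it is a quasi-isomorphism if $F_1$
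is bijective on cohomology. It is $G$-equivariant if all the $F_k$ are.

We write $\MC(\mh)$ for the set of Maurer-Cartan elements, that is, of degree
one solutions of $d\alpha+\frac12[\alpha,\alpha]=0$. On Maurer-Cartan
elements with nilpotent coefficients an $L_\infty$-morphism acts by the
finite sum
\begin{equation}
\label{push}
F(\alpha)=\sum_{k\ge1}\frac1{k!}F_k(\alpha,\ldots,\alpha)\,,
\end{equation}
and $F(\alpha)$ is again a Maurer-Cartan element. We need the well known
converse. By a {\it test algebra} we mean a finite dimensional
$\mathbb{Z}$-graded commutative DG algebra $\mm$ without unit such that
$\mm^k=0$ for large $k$.

\begin{pred}
\label{points}
Every family of maps $\MC(\mm\otimes\mh_1)\to\MC(\mm\otimes\mh_2)$ which is
natural in the test algebra $\mm$ is given by (\ref{push}) for a unique
$L_\infty$-morphism $F$.
\end{pred}
{\bf Proof.} Since $C(\mh)$ is cofree, degree one elements of
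$\mm\otimes\mh$ are the same as coalgebra maps $\mm^*\to C(\mh)$. The
Maurer-Cartan equation says that such a map commutes with the differentials,
and (\ref{push}) is composition with $F$. Next, $C(\mh_1)$ is the directed
union of its finite dimensional DG subcoalgebras. Indeed, the submonomials of
a monomial span a subcoalgebra $C'$, and $C'+QC'$ is a DG subcoalgebra. The
duals of these subcoalgebras are test algebras, so the given family turns
their inclusions into maps to $C(\mh_2)$. By naturality these maps agree and
define $F$. Every map $\mm^*\to C(\mh_1)$ factors through one of the
inclusions. Hence $F$ induces the given family, and no other morphism
does. $\Box$

\medskip
We now turn to polydifferential operators. Functions are placed in degree
$-1$, so that an operator $\phi$ with $k\ge0$ arguments has degree $k-1$. We
write $\phi(\psi_1,\ldots,\psi_k)$ for the composite of $\phi$ with
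$\psi_1\otimes\cdots\otimes\psi_k$, and we allow coefficients in any graded
commutative algebra. For $I$ of total degree zero put
$$
\phi[I]=\phi(I,\ldots,I)\,,\qquad
\phi[I;\psi]=\sum_{j=1}^k
\phi(\underbrace{I,\ldots,I}_{j-1},\psi,I,\ldots,I)\,,\qquad
\phi\circ\psi=\phi[\id;\psi]\,.
$$
These operations extend by linearity to finite sums of operators $\phi$ with
different numbers of arguments. The DGLA $\Dp(M)$ has the bracket
$[\phi,\psi]=\phi\circ\psi-(-1)^{|\phi||\psi|}\psi\circ\phi$ and the
differential $\pa=[m,\cdot\,]$, where $m$ is the product of functions. Note
that $m\circ m=0$. For $b$ and $c$ of degree one we have
\begin{equation}
\label{chain}
b[I]\circ c=b[I;I\circ c]\,,\qquad
b[I;b[I]]=(b\circ b)[I]\,,\qquad
(I\circ c)\circ c=I\circ(c\circ c)\,.
\end{equation}
All three follow from the associativity of composition. In the last one,
the terms in which the two copies of $c$ enter different arguments of $I$
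cancel in pairs because $c$ is odd.

The DGLA $\Tp(M)$ has the Schouten-Nijenhuis bracket and zero differential,
with $k$-vector fields in degree $k-1$. The Hochschild-Kostant-Rosenberg
(HKR) map $\Tp(M)\to\Dp(M)$ sends $v_1\wedge\cdots\wedge v_k$ to the
antisymmetrization\footnote{Up to a sign depending only on $k$. Consistent
signs for this map, the Schouten-Nijenhuis bracket and theorem \ref{local}
are given in \cite{AMM}.} of $v_1\otimes\cdots\otimes v_k$. We use it to
regard vector fields as operators. The HKR theorem \cite[section 4.6]{K}
states that this map is bijective on cohomology for every $M$.

The other result we quote concerns flat space only.

\begin{teo}[Kontsevich, {\cite[sections 6, 7]{K}}]
\label{local}
There is an $L_\infty$-morphism $U$ from $\Tp(\bbR^n)$ to $\Dp(\bbR^n)$ for
which $U_1$ is the HKR map and the following statements hold.
\begin{enumerate}
\item The function $U_k(\gamma_1,\ldots,\gamma_k)(f_1,\ldots,f_l)$ is a
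polydifferential expression with constant coefficients in the components of
the $\gamma_i$ and in the $f_j$.
\item Each $U_k$ commutes with the action of $GL(n,\bbR)$.
\item For $k\ge2$, $U_k$ vanishes if all its arguments are vector fields.
\item For $k\ge2$, $U_k$ vanishes if one of its arguments is a linear vector
field.
\end{enumerate}
\end{teo}
Property 1 is visible in the definition of $U$ as a sum over graphs. It
allows us to apply $U$ on open subsets of $\bbR^n$ and to polyvector fields
depending smoothly on parameters.

\section{Forms near the diagonal}

We denote points of $M\times M$ by $(x,z)$.

\begin{defi}
Let $\cD$ be the space of germs, along the diagonal, of exterior forms in
$x$ with values in polydifferential operators in $z$. Locally its elements
are finite sums of products $\omega\phi$, where $\omega=\omega(x,z,dx)$ is a
smooth form containing no $dz$ and $\phi\in\Dp(M)$ acts in the variable $z$.
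The space $\cT$ is defined in the same way with $\Tp(M)$ in place of
$\Dp(M)$. Both spaces are graded by the total degree.
\end{defi}

The operations of section 2 extend to $\cT$ and $\cD$, with $x$ and $dx$
treated as parameters. The exterior derivative $d$ in $x$, taken at fixed
$z$, is a derivation of all compositions and brackets. We thus have DG Lie
algebras $(\cT,d)$ and $(\cD,D)$, where
$$
D=d+\pa\,.
$$
They contain $\Tp(M)$ and $\Dp(M)$ as the $0$-forms independent of $x$.

Let $\nabla$ be an affine connection on $M$. The substitution $x=\exp_z u$,
$u\in T_zM$, identifies a neighborhood of the diagonal with a neighborhood
of the zero section of $TM$. Since we deal with germs, we may take the latter
to be fiberwise star-shaped. Let $r_t(z,u)=(z,tu)$, and let $\iota$ be the
contraction with the Euler vector field $u^i\,\pa/\pa u^i$. On $\cD$ we set
\begin{equation}
\label{homotopy}
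p=r_0^*\,,\qquad h=\int_0^1 r_t^*\,\iota\,\frac{dt}{t}\,,\qquad
\cK=\ker\iota\cap\ker p\,.
\end{equation}
Here $z$ is held fixed, so these operators act only on the factor $\omega$
of $\omega\phi$. In particular, $p$ is the projection onto $\Dp(M)$ which
sets $x=z$ and $dx=0$.

\begin{pred}
\label{poincare}
The objects (\ref{homotopy}) have the following properties.
\begin{enumerate}
\item[(a)] $Dh+hD=1-p$.
\item[(b)] The image of $h$ lies in $\cK$, and $h$ vanishes on $\cK$ and on
$\Dp(M)$.
\item[(c)] $\cK\circ\Dp(M)\subset\cK$ and $m(\cK,\cK)\subset\cK$.
\end{enumerate}
\end{pred}
{\bf Proof.} For $\phi,\psi\in\Dp(M)$ we have
$$
\pa(\omega\phi)=(-1)^{|\omega|}\omega\,\pa\phi\,,\qquad
(\omega\phi)\circ\psi=\omega\,(\phi\circ\psi)\,,\qquad
m(\omega\phi,\omega'\psi)=\pm\,\omega\omega'\,m(\phi,\psi)\,,
$$
because none of these operations differentiates the forms. By the first
formula $\pa$ anticommutes with $h$, so (a) is the identity $dh+hd=1-p$ of
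the Poincar\'e lemma. Statement (b) holds because $\iota$ commutes with
$r_t^*$, vanishes on $0$-forms, and satisfies $\iota^2=0$ and $p\,\iota=0$.
The other two formulas give (c), since on forms $\iota$ is a derivation and
$p$ is multiplicative. $\Box$

\medskip
Below we extend scalars from $\bbR$ to $\bbR\oplus\mm$, where $\mm$ is a test
algebra, and include the differential of $\mm$ in $d$. This differential
anticommutes with $h$, so proposition \ref{poincare} remains true.

\section{Formality theorem for a general manifold via the Poincar\'e lemma}

In this section we prove the following explicit form of Kontsevich's global
theorem.

\begin{teo}
\label{global}
For every affine connection $\nabla$ on $M$, formulas (\ref{all}) define an
$L_\infty$-morphism $F$ from $\Tp(M)$ to $\Dp(M)$. Its first structure map is
the HKR map, and therefore $F$ is a quasi-isomorphism.
\end{teo}

Fix a test algebra $\mm$ and an element $\pi\in\MC(\mm\otimes\Tp(M))$. We
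first turn $\pi$ into a Maurer-Cartan element $\Phi$ of $\mm\otimes\cD$. Then
we turn $\Phi$ into a Maurer-Cartan element of $\mm\otimes\Dp(M)$.

\subsection{Construction of the element $\Phi$}

Choose a frame $e_1,\ldots,e_n$ of $TM$ over an open set $W$. For $x\in W$
and $z$ near $x$ define normal coordinates $y^j(x,z)$ by
$$
z=\exp_x\big(y^je_j(x)\big)\,.
$$
We apply $U$ in the coordinates $y$, with $x$ and $dx$ as parameters. Let
$d_0$ be defined like $d$, but with $y$ held fixed instead of $z$. The chain
rule gives, both on $\cT$ and on $\cD$,
\begin{equation}
\label{B}
d=d_0+[B,\cdot\,]\,,\qquad\text{where}\quad
B=dx^i\,\frac{\pa y^j(x,z)}{\pa x^i}\,\frac{\pa}{\pa y^j}\,.
\end{equation}

\begin{pred}
\label{twist}
The element $\Phi=U(B+\pi)-B$ does not depend on the frame, and it belongs
to $\MC(\mm\otimes\cD)$.
\end{pred}
{\bf Proof.} The sum $U(B+\pi)$ is finite, since $\mm$ and the $dx^i$
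generate a nilpotent ideal. By property 3 we have $U(B)=B$, so $\Phi$ has
coefficients in $\mm$.

The equation $d^2=0$ on functions of $(x,z)$ says that
$d_0B+\frac12[B,B]=0$. Hence for every $\alpha$ of degree one
\begin{equation}
\label{shift}
d_0(B+\alpha)+\tfrac12[B+\alpha,B+\alpha]=d\alpha+\tfrac12[\alpha,\alpha]\,.
\end{equation}
Taking $\alpha=\pi$, we see that $B+\pi$ is a Maurer-Cartan element for
$d_0$. By property 1 the maps $U_k$ satisfy the Leibniz rule with respect to
$d_0$. So $U$ is also an $L_\infty$-morphism for the differentials $d_0$ and
$d_0+\pa$, and $U(B+\pi)=B+\Phi$ is a Maurer-Cartan element for $d_0+\pa$.
As $B$ takes values in vector fields, $\pa B=0$. Now (\ref{shift}) with
$\alpha=\Phi$ gives $D\Phi+\frac12[\Phi,\Phi]=0$.

A change of frame replaces $y$ by $a(x)y$ with $a(x)\in GL(n,\bbR)$. By
property 2 this does not change $U$. By (\ref{B}) it replaces $B$ by $B+L$,
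where $L=(a^{-1}da\;y)^j\,\pa/\pa y^j$ is linear in $y$. Property 4 gives
$U(B+L+\pi)=U(B+\pi)+L$, so $\Phi$ is unchanged. In particular, $\Phi$ is
defined along the whole diagonal. $\Box$

\subsection{Transfer of $\Phi$ to $\Dp(M)$}

\begin{pred}
\label{transfer}
Let $\Phi\in\MC(\mm\otimes\cD)$. The equation
\begin{equation}
\label{fixed}
I=\id-h\big(\Phi[I]\big)
\end{equation}
has a unique solution $I=\id+\chi$ with $\chi\in\mm\otimes\cD$ of degree
zero. The element $\Psi=p\big(\Phi[I]\big)$ belongs to
$\MC(\mm\otimes\Dp(M))$.
\end{pred}
{\bf Proof.} Modulo $\mm^{k+1}$ the right hand side of (\ref{fixed}) depends
only on $I$ modulo $\mm^k$. So finitely many iterations produce the unique
solution. Below, (a), (b), (c) refer to proposition \ref{poincare}. By (b) we
have $\chi\in\mm\otimes\cK$.

Put $b=m+\Phi$ and $c=m+\Psi$. The Maurer-Cartan equation for $\Phi$ reads
$db+b\circ b=0$, and we have to prove the vanishing of
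$$
S=dc+c\circ c\ \in\ \mm\otimes\Dp(M)\,.
$$
Consider the degree one element
$$
R=dI+b[I]-I\circ c
 =D\chi+\Phi[I]-\Psi+m(\chi,\chi)-\chi\circ\Psi\,.
$$
Since $\chi=-h(\Phi[I])$, (a) shows that the first three terms on the right
add up to $hD(\Phi[I])$. Hence $R\in\mm\otimes\cK$ by (b) and (c). Therefore
$pR=hR=0$, and (a) gives
\begin{equation}
\label{RhDR}
R=hDR\,.
\end{equation}

Next, the Leibniz rule and (\ref{chain}) yield
\begin{align*}
dR&=(db)[I]-b[I;dI]-(dI)\circ c-I\circ dc\,,\\
R\circ c&=(dI)\circ c+b[I;I\circ c]-I\circ(c\circ c)\,,\\
b[I;R]&=b[I;dI]+(b\circ b)[I]-b[I;I\circ c]\,.
\end{align*}
Adding these lines and using $db+b\circ b=0$, we obtain
\begin{equation}
\label{bianchi}
dR+R\circ c+b[I;R]=-S-\chi\circ S\,.
\end{equation}
By (b) and (c) the operator $h$ kills the right hand side. Suppose that
$R\equiv0$ modulo $\mm^k$, as is the case for $k=1$. Then modulo $\mm^{k+1}$
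the left hand side equals $dR+R\circ m+m\circ R=DR$. Applying $h$ and using
(\ref{RhDR}), we get $R\equiv0$ modulo $\mm^{k+1}$. Thus $R=0$. Applying $p$
to (\ref{bianchi}) now gives $S=0$, because $\chi\circ S\in\mm\otimes\cK$.
$\Box$

\medskip\noindent
{\bf Proof of theorem \ref{global}.} The maps $\pi\mapsto\Phi\mapsto\Psi$ are
natural in $\mm$. By proposition \ref{points} there is a unique
$L_\infty$-morphism $F$ with $F(\pi)=\Psi$. To find $F_1(\gamma)$, take
$\mm=\bbR\varepsilon$ with $\varepsilon^2=0$, $d\varepsilon=0$ and
$|\varepsilon|=1-|\gamma|$, and put $\pi=\varepsilon\gamma$. Then
$\Phi[I]=\Phi$. Apart from $U_1(\pi)$, every term of $\Phi$ contains the
$1$-form $B$ and is killed by $p$. So $F_1(\gamma)=p\,U_1(\gamma)$. This is
the image of $\gamma$ under the HKR map, since that map does not depend on
coordinates. $\Box$

\section{Equivariant formality theorem}

We come to the main theorem.

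\begin{teo}[Dolgushev, \cite{D}]
\label{main}
Let a group $G$ act on $M$ by diffeomorphisms which preserve an affine
connection $\nabla$, for instance a torsion free one. Then there is a
$G$-equivariant quasi-isomorphism from $\Tp(M)$ to $\Dp(M)$. Namely, the
quasi-isomorphism $F$ of theorem \ref{global} is $G$-equivariant.
\end{teo}

We recall two consequences, also stated in \cite{D}, and then give the proof.
For a finite group or a compact Lie group one can take the Levi-Civita
connection of an averaged metric. This gives

\begin{cor}
Every smooth action of a finite group or of a compact Lie group on $M$ admits
an equivariant quasi-isomorphism from $\Tp(M)$ to $\Dp(M)$.
\end{cor}

The second consequence holds for all $G$.

\begin{cor}
In the setting of theorem \ref{main}, $F$ restricts to a quasi-isomorphism
from $\Tp(M)^G$ to $\Dp(M)^G$.
\end{cor}
Indeed, normal coordinates at $z$ identify the fiber of $(\Dp(M),\pa)$ at $z$
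with the complex of operators with constant coefficients on $T_zM$. The terms
of this complex are direct sums of tensor representations of $GL(n,\bbR)$,
which are completely reducible. So on constant coefficients the HKR map is a
$GL(n,\bbR)$-equivariant homotopy equivalence. Passing to associated bundles,
we see that $F_1$ is a $G$-equivariant homotopy equivalence. Hence it remains
a quasi-isomorphism on invariants.

\medskip\noindent
{\bf Proof of theorem \ref{main}.} Let $g\in G$ act on $M\times M$
diagonally. The induced maps $g_*$ on $\cT$ and $\cD$ respect all
compositions and brackets. Since $g$ preserves $\nabla$,
$$
g(\exp_x v)=\exp_{gx}(g_*v)\,.
$$
Therefore $g$ commutes with the maps $r_t$, and so $g_*$ commutes with $p$
and $h$. For the same reason $g$ carries the coordinates $y$ of a frame $e$
to those of the frame $g_*e$. As $\Phi$ does not depend on the frame,
replacing $\pi$ by $g_*\pi$ replaces $\Phi$ by $g_*\Phi$. By the uniqueness in
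proposition \ref{transfer} it then replaces $I$ by $g_*I$. Thus
$F(g_*\pi)=g_*F(\pi)$ for all $\mm$ and $\pi$. By the uniqueness in
proposition \ref{points} every $F_k$ commutes with $g_*$. $\Box$

\section{Concluding remarks.}

We finish with two special cases of (\ref{all}).

Let $M=\bbR^n$ with its standard connection, so that $y=z-x$ and
$B=-dx^j\,\pa/\pa y^j$. A constant vector field is a difference of two vector
fields which are linear with respect to different origins. Properties 1 and 4
therefore give $\Phi=U(\pi)$. This is a $0$-form independent of $x$, so
$I=\id$ and $F=U$.

Now let $M$ be arbitrary, and let $\pi=\hbar\alpha$ for a Poisson bivector
$\alpha$, working modulo each power of $\hbar$. The $0$-form part of $m+\Phi$
is Kontsevich's product $\star_x$ in normal coordinates centered at $x$. The
$0$-form part $J$ of $I$ is a family of differential operators depending on
$x$. The product $m+F(\pi)$ on $M$ is
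$$
(f_1\star f_2)(z)=\big(Jf_1\star_x Jf_2\big)(z)\Big|_{x=z}\,.
$$
This is a formula of the type found in \cite{CFT}. By theorem \ref{main} the
product is invariant under every diffeomorphism which preserves $\nabla$ and
$\alpha$.

\begin{thebibliography}{99}

\bibitem{AMM} D. Arnal, D. Manchon and M. Masmoudi, Choix des signes pour la
formalit\'e de M. Kontsevich, Pacific J. Math. {\bf 203} (2002) 23--66.

\bibitem{CV} D. Calaque and M. Van den Bergh, Hochschild cohomology and
Atiyah classes, arXiv:0708.2725.

\bibitem{CF} A.S. Cattaneo and G. Felder, On the globalization of
Kontsevich's star product and the perturbative Poisson sigma model,
arXiv:hep-th/0111028.

\bibitem{CFT} A.S. Cattaneo, G. Felder and L. Tomassini, From local to global
deformation quantization of Poisson manifolds, Duke Math. J. {\bf 115} (2002)
329--352; arXiv:math/0012228.

\bibitem{CFT2} A.S. Cattaneo, G. Felder and L. Tomassini, Fedosov connections
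on jet bundles and deformation quantization, arXiv:math/0111290.

\bibitem{CL} J. Chuang and A. Lazarev, L-infinity maps and twistings,
arXiv:0912.1215.

\bibitem{D} V. Dolgushev, Covariant and equivariant formality theorems,
Adv. Math. {\bf 191} (2005) 147--177; arXiv:math/0307212. Statement numbers
refer to the arXiv version.

\bibitem{D2} V. Dolgushev, A proof of Tsygan's formality conjecture for an
arbitrary smooth manifold, arXiv:math/0504420.

\bibitem{EW} C. Emmrich and A. Weinstein, The differential geometry of
Fedosov's quantization, arXiv:hep-th/9311094.

\bibitem{EK} C. Esposito and N. de Kleijn, $L_\infty$-resolutions and
twisting in the curved context, arXiv:1801.08472.

\bibitem{Fed} B.V. Fedosov, A simple geometrical construction of deformation
quantization, J. Diff. Geom. {\bf 40} (1994) 213--238.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Lagrangian
intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

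\bibitem{Kad} T. Kadeishvili, On the homology theory of fibre spaces,
Russian Math. Surveys {\bf 35}:3 (1980) 231--238.

\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds,
Lett. Math. Phys. {\bf 66} (2003) 157--216; arXiv:q-alg/9709040.

\bibitem{KS} M. Kontsevich and Y. Soibelman, Homological mirror symmetry and
torus fibrations, arXiv:math/0011041.

\bibitem{KrS} A. Kraft and J. Schnitzer, The homotopy class of twisted
$L_\infty$-morphisms, arXiv:2102.10645.

\bibitem{LSX} H.-Y. Liao, M. Sti\'enon and P. Xu, Duflo--Kontsevich-type
isomorphisms for Tamarkin--Tsygan calculi of dg manifolds, arXiv:2608.07362.

\bibitem{Man} M. Manetti, Lectures on deformations of complex manifolds,
arXiv:math/0507286.

\end{thebibliography}

\end{document}
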